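\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\np{\nabla^\perp}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Universality of the merger transition for limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the merger of two liquid regions in a limit shape problem with a general convex surface tension of Pokrovsky--Talapov type. We show that the transition is of third order, with an explicit constant, and that the rescaled minimizer converges to an explicit profile with two cusps. This proves, for the variational problem, a conjecture of Pallister, Gangardt and Abanov. Neither integrability nor symmetry is needed. The proof combines a hodograph transform at the arctic curve with a blow-up at the contact point and a duality identity.
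\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the minimizers of
\begin{equation}\label{action}
\int_S\sigma(\rho,j)\,dx\,dt,\qquad (\rho,j)=\np h:=(h_x,-h_t),\qquad S=(T_0,T_1)\times\R,
\end{equation}
where $T_0<0<T_1$ and the height function $h$ is prescribed on $\partial S$. We assume that
\begin{equation}\label{convex}
\begin{gathered}
\sigma:\R^2\to(-\infty,\infty]\ \text{ is convex and lower semicontinuous,}\\
\sigma(0)=0,\qquad \sigma=\infty\ \text{ on }\{\rho\le0\}\setminus\{0\}.
\end{gathered}
\end{equation}

Problem \eqref{action} describes the most likely configuration, or \emph{limit shape}, of many non-intersecting lines with density $\rho$, current $j$ and velocity $v=j/\rho$. The lines may be the level lines of a random surface with surface tension $\sigma$ \cite{CKP,LT}, or the world lines of a quantum gas in imaginary time \cite{Ab}. The minimum is the free energy. A minimizer typically has frozen regions, where it is affine, and these are separated from the liquid regions by \emph{arctic curves}. For short-range interactions, the expected behavior of $\sigma$ at low density is the Pokrovsky--Talapov law \cite{PT,St}; its exponent was recently established for a non-integrable dimer model in \cite{GMRT}. We assume it in the following form: for small $\rho\ge0$ and $v$ near a given $v_0$,
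\begin{equation}\label{PT}
\sigma(\rho,\rho v)=\rho\,\ell(v)+\rho^3a(\rho,v),\qquad \mu:=\ell''(v_0)>0,\quad a_0:=a(0,v_0)>0,
\end{equation}
with $\ell$ and $a$ smooth.

Pallister, Gangardt and Abanov \cite{PGA} studied free lattice fermions with two domain walls. Each wall melts into a disc. They showed that the merger of the two discs is the third-order transition of Gross, Witten and Wadia \cite{GW,Wa}, and computed the local profile near the contact point. They conjectured that both the order and the local profile persist in the presence of interactions, possibly only under parity and time-reversal symmetry. Their argument assumes that the regions far from the contact point contribute analytically. Jordan and Abanov \cite{JA} have recently solved the variational problem for one wall in the XXZ chain, and they list the conjecture as an open question \cite[Sec.~8.2]{JA}.

The related results that we know of rely on special structure. Tangencies of arctic curves have been analyzed in determinantal models, see e.g. \cite{AFM}, and third-order transitions are known for domino tilings \cite{CP} and for gases with certain pair potentials pushed by a wall \cite{CFLV}. The regularity of arctic curves is understood for dimer surface tensions \cite{KO,ADPZ}. It is also understood for $\sigma=j^2/(2\rho)+C\rho^{p}$, $p>1$, with nondegenerate data, in the language of mean field games \cite{CMP,Mu}.

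Here we prove the conjecture for \eqref{action}. Let $q^+\ge0\ge q^-$ be two limit shapes whose supports touch at the origin. We push them together by a distance $\ep$, setting $q^\pm_\ep(t,x)=q^\pm(t,x\pm\ep/2)$, and we define the excess free energy
\begin{equation}\label{defF}
F(\ep)=\inf_h\cF_\ep(h),\qquad \cF_\ep(h)=\int_S\big[\sigma(\np h)-\sigma(\np q_\ep^+)-\sigma(\np q_\ep^-)\big].
\end{equation}
The infimum is over the functions $h$ that agree with $q^+_\ep+q^-_\ep$ on $\partial S$ and for large $|x|$. Our main result is as follows.

\begin{thm}\label{main}
Let $q^\pm$ be limit shapes in contact at the origin (Definition \ref{contact}), with arctic curves $x=\gamma_\pm(t)$ of common slope $v_0$. Assume \eqref{convex} and \eqref{PT}. Then $\gamma_\pm$ are smooth near $0$, and $g_\pm:=\pm\gamma_\pm''(0)>0$. Moreover:
\begin{itemize}
\item[(i)] $F(\ep)=0$ for $\ep\le0$, and
\begin{equation}\label{cubic}
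\lim_{\ep\to0^+}\frac{F(\ep)}{\ep^3}=\frac\pi6\,\frac{\mu^{3/2}}{\sqrt{6a_0}}\,\frac{g_+g_-}{g_++g_-}.
\end{equation}
\item[(ii)] If $h_\ep$ attains the infimum in \eqref{defF}, then, as $\ep\to0^+$,
\[
\hat h_\ep(t,x):=\sqrt{6a_0/\mu}\;\ep^{-3/2}\,h_\ep\big(\sqrt\ep\,t,\ v_0\sqrt\ep\,t+\ep x\big)\longrightarrow N(t,x)
\]
strongly in $W^{1,1}_{\rm loc}(\R^2)$ and in $L^\infty_{\rm loc}(\R^2)$. The function $N$, given by \eqref{param} and \eqref{Nformula}, depends only on $g_\pm$. Its frozen region consists of two cusps, and $\hat h_\ep$ vanishes identically on any given compact subset of their interior when $\ep$ is small.
\end{itemize}
\end{thm}

We call $N$ the \emph{neck}. For $g_+=g_-$ it is the free fermion profile of \cite[Sec.~5]{PGA}. In general it depends, up to a rescaling of time, only on $g_+/g_-$. In particular, the order of the transition does not rely on any symmetry.

Definition \ref{contact} is qualitative. It involves no rate of vanishing of the density and no bound on the curvature. In the geometry of \cite{PGA} we verify it for a general interacting lattice gas. Let
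\begin{equation}\label{legendre}
\sigma(\rho,j)=\sup_{k\in\R}\,\big(kj-H(\rho,k)\big)\ \text{ for }0\le\rho\le1,\qquad \sigma=\infty\ \text{ otherwise}.
\end{equation}
Free fermions correspond to $H_0=\pi^{-1}\sin(\pi\rho)\cosh k$. We assume:
\begin{itemize}
\item[(H1)] $H\in C^2([0,1]\times\R)$ is even in $k$ and smooth outside a compact subset of $(0,1)\times\R$, and $H=H_{\rho\rho}=0$ for $\rho\in\{0,1\}$.
\item[(H2)] $H_{kk}/(\rho(1-\rho))$ and $-H_{\rho\rho}/(\rho(1-\rho))$ extend to positive continuous functions on $[0,1]\times\R$.
\item[(H3)] $H-H_0$ and each of its derivatives are $o(\cosh k)$ as $|k|\to\infty$, uniformly in $\rho$.
\end{itemize}
The last condition says that hopping dominates the interaction at large currents. No smallness is required.

\begin{thm}\label{walls}
Assume (H1)--(H3) and let $S=(-1,1)\times\R$. Let $I(L)$ be the infimum of \eqref{action} over the functions $h$ equal to $\operatorname{sgn}(x)\max(|x|-L,0)$ on $\partial S$ and for large $|x|$. There are $L_c,g_0>0$ such that $I$ is constant on $[L_c,\infty)$ and
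\[
\lim_{L\to L_c^-}\frac{I(L)-I(L_c)}{(L_c-L)^3}=\frac{2\pi g_0}{3\,H_{\rho kk}(0,0)^{3/2}\,|H_{\rho\rho\rho}(0,0)|^{1/2}}.
\]
For $L$ near $L_c$ there is a unique minimizer. It satisfies Theorem \ref{main}(ii) with $\ep=2(L_c-L)$, $v_0=0$ and $g_\pm=g_0$.
\end{thm}

Here $\rho$ is the density of holes in the notation of \cite{PGA}. For $H=H_0$ one has $L_c=g_0=1$, and the limit is $2/3$. This agrees with the exact formula $I(L)=-4L+3L^2-2L^2\log L$ for $L\le1$ \cite[Eq.~(13)]{PGA}.

The proofs use two tools. The first is the hodograph transform, which turns the Euler--Lagrange equation into a linear one, as in \cite{KP,JA}. Under \eqref{PT}, the free boundary condition becomes a uniformly elliptic Dirichlet problem. This shows that each limit shape is close, near the contact point, to a self-similar solution with a parabolic edge. The second is a blow-up at the scale $t\sim\sqrt\ep$, $x\sim\ep$. By convexity, the excess free energy dominates the integral of a nonnegative density, so the far regions can be discarded. The blow-up limit is then identified by a duality identity modeled on the Lasry--Lions uniqueness argument \cite{LL}.

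Section \ref{sec.edge} treats the arctic curve. In Section \ref{sec.neck} we construct the neck and compute its energy. Theorem \ref{main} is proved in Section \ref{sec.conv}, and Theorem \ref{walls} in Section \ref{sec.walls}.

All our statements concern the variational problem, and ``third order'' is meant in the sense of the expansion \eqref{cubic}. We do not derive \eqref{action} or \eqref{PT} from a microscopic Hamiltonian. Remark \ref{xxz} gives the constant that results for the XXZ chain.

\section{Local behavior near an arctic curve}\label{sec.edge}

\subsection{Definitions and normalization}

\begin{defn}\label{shape}
A \emph{variation} is a function $\varphi\in W^{1,1}(S)$ with bounded support and zero trace on $\partial S$. A \emph{limit shape} is a function $q\in C(\overline S)$ such that $\nabla q$ and $\sigma(\np q)$ are integrable on bounded subsets of $S$, and
\[
\cA_q(\varphi):=\int_S\big[\sigma(\np(q+\varphi))-\sigma(\np q)\big]>0\qquad\text{for every variation }\varphi\ne0.
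\]
\end{defn}

Boundary conditions are always understood in this sense. For instance, in \eqref{defF} we require $h-q_\ep^+-q_\ep^-$ to be a variation. By \eqref{convex}, functions of finite action are nondecreasing in $x$.

\begin{defn}\label{contact}
Two limit shapes $q^+\ge0\ge q^-$ are \emph{in contact at the origin} if:
\begin{itemize}
\item[(i)] for some $M$, $q^+$ vanishes for $x\le-M$ and $q^-$ vanishes for $x\ge M$, and their supports in $\overline S$ meet only at the origin;
\item[(ii)] near the origin, $\{q^\pm\ne0\}=\{\pm(x-\gamma_\pm(t))>0\}$, where $\pm\gamma_\pm$ are strictly convex $C^1$ functions vanishing at $0$;
\item[(iii)] in these sets, near the origin, $q^\pm$ is $C^1$, its density $\rho$ is positive, and $(\rho,v)$ extends continuously to the curve with the value $(0,\gamma_\pm'(t))$.
\end{itemize}
\end{defn}

Since $\gamma_-\le\gamma_+$, the two curves have a common slope $v_0$ at $0$. Set $\beta=\sqrt{\mu/(6a_0)}$. Replace every height function $h$ by $\beta^{-1}h(t,x+v_0t)$, and replace $\sigma(\rho,j)$ by
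\[
(\mu\beta)^{-1}\sigma\big(\beta\rho,\beta(j+v_0\rho)\big)-\mu^{-1}\big(\ell(v_0)\rho+\ell'(v_0)j\big).
\]
The linear term does not contribute to $\cA_q$ or to $\cF_\ep$, so $F$ is divided by $\mu\beta$. Until the end of Section \ref{sec.conv} we may therefore assume that
\begin{equation}\label{normal}
v_0=0,\qquad\ell(0)=\ell'(0)=0,\qquad\mu=1,\qquad a_0=\tfrac16 .
\end{equation}
The assumptions are stable under the reflections of $t$ and of $x$. We will often give an argument for the sign $+$ only.

\subsection{The hodograph transform}

We call a continuous $W^{1,2}_{\rm loc}$ map $\Phi$ between planar domains \emph{quasiregular} if $|D\Phi|^2\le K\det D\Phi$ with $K$ locally bounded. We use two standard facts \cite[Chaps.~3 and 5]{AIM}. First, a nonconstant quasiregular map has the form $\Phi(z_0)+\phi^n$ near each point $z_0$, where $n\ge1$ and $\phi$ is an orientation-preserving homeomorphism onto a neighborhood of $\phi(z_0)=0$ in $\mathbb C$ (Stoilow's theorem). Second, if $\Phi$ is injective, then its inverse is quasiregular, and composition with either map preserves $W^{1,2}_{\rm loc}$ and obeys the chain rule.

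Let $k=\sigma_j=\ell'(v)+\rho^2a_v$ and $H=kj-\sigma$. Near $(0,0)$, the pair $(\rho,k)$ is a smooth coordinate system up to $\rho=0$. We have $H/\rho=\max_v(kv-\ell-\rho^2a)$, and the $\rho$-derivative of this maximum is $-2\rho a-\rho^2a_\rho$. Hence
\begin{equation}\label{Hexp}
H(\rho,k)=\rho\,\ell^*(k)-\rho^3b(\rho,k),\qquad b(0,0)=a_0,
\end{equation}
where $b$ is smooth and $\ell^*$ is the Legendre transform of $\ell$. Set
\[
A=H_{kk},\qquad B=-H_{\rho\rho},\qquad V=H_{\rho k}.
\]
Then $A/\rho$ and $B/\rho$ are smooth and positive up to $\rho=0$. In particular $D^2\sigma$ is positive definite for small $\rho>0$ and small $v$. In this range a $C^1$ minimizer is smooth, by elliptic regularity. Since $j=H_k$ and $\sigma_\rho=-H_\rho$, it satisfies
\begin{equation}\label{euler}
\rho_t+V\rho_x+Ak_x=0,\qquad k_t+Vk_x-B\rho_x=0 .
\end{equation}
If $(t,x)\mapsto(k,\rho)$ is invertible, the inverse map solves the linear system
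\begin{equation}\label{hodo}
x_k=Vt_k-At_\rho,\qquad x_\rho=Vt_\rho+Bt_k .
\end{equation}
We have $V_k=A_\rho$, $V_\rho=-B_k$ and $A_{\rho\rho}+B_{kk}=0$. Therefore the compatibility condition for \eqref{hodo} is
\begin{equation}\label{teq}
(At)_{\rho\rho}+(Bt)_{kk}\equiv At_{\rho\rho}+2A_\rho t_\rho+Bt_{kk}+2B_kt_k=0 .
\end{equation}

\begin{lem}\label{boundary}
Consider a half-disc in $\{\rho>0\}$ centered at $z_0=(k_0,0)$, in which $H$ is smooth and $A/\rho$, $B/\rho$ are smooth and positive up to $\rho=0$. Let $t$ be a bounded nonconstant solution of \eqref{teq} there. Then $t$ is smooth up to $\rho=0$, and $t_\rho=0$ on $\rho=0$. If $t_k(z_0)=0$, then near $z_0$ the level set $\{t=t(z_0)\}$ consists of at least two arcs, which leave $z_0$ into $\{\rho>0\}$ in distinct directions, and $t-t(z_0)$ changes sign across each of them.
\end{lem}

\begin{proof}
The function $\kappa=B/A$ is smooth and positive up to $\rho=0$. For any constant $t_0$, the function $w=A(t-t_0)$ vanishes continuously on $\rho=0$ and solves
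\begin{equation}\label{weq}
w_{\rho\rho}+(\kappa w)_{kk}=0 .
\end{equation}
By Schauder theory \cite[Chap.~6]{GT}, $w$ is smooth up to $\rho=0$, and hence so is $t$. Setting $\rho=0$ in \eqref{teq} gives $t_\rho=0$.

Take $t_0=t(z_0)$. The odd extension of $w$ solves \eqref{weq} with the Lipschitz coefficient $\kappa(|\rho|,k)$. By strong unique continuation \cite{AKS}, it vanishes at $z_0$ to a finite order $n$. If $t_k(z_0)=0$, then $n\ge3$. The leading Taylor polynomial of $w$ solves the equation with frozen coefficients and vanishes on $\rho=0$. It is therefore a nonzero multiple of $\im(k-k_0+i\sqrt{\kappa(z_0)}\,\rho)^n$. Its quotient by $\rho$ vanishes in the closed half-plane on exactly $n-1$ rays, all of them interior and simple. The implicit function theorem in polar coordinates gives the result.
\end{proof}

We can now prove the nondegeneracy of the arctic curve.

\begin{prop}\label{edge}
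The curve $\gamma_+$ is smooth near $0$, and $g_+=\gamma_+''(0)>0$. As $(t,x)\to0$ in $\{q^+>0\}$,
\begin{equation}\label{edgeexp}
\rho^2=(2g_++o(1))\,(x-\gamma_+(t)),\qquad v=g_+t+O(t^2+\rho^2).
\end{equation}
\end{prop}

\begin{proof}
Write $\gamma=\gamma_+$, and let $\Omega=\{|t|<d,\ 0<x-\gamma(t)<d\}$ with $d$ small. The map $\Phi=(k,\rho)$ is continuous on $\overline\Omega$ and nonconstant. By \eqref{euler}, $\det D\Phi=B\rho_x^2+Ak_x^2$, and $\Phi$ is quasiregular in $\Omega$.

On the arctic curve, $\Phi=(\ell'(\gamma'(t)),0)$. This is a homeomorphism onto a segment which has $0$ in its interior. The image of the other three closed sides of $\Omega$ avoids a small disc $D$ centered at $0$. The curve $\Phi(\partial\Omega)$ lies in $\{\rho\ge0\}$, so its winding number is $0$ in the lower half of $D$. It is thus $\pm1$ in the upper half $D^+$. By Stoilow's theorem all local degrees of $\Phi$ are positive, so each point of $D^+$ has exactly one preimage.

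The inverse map $(t,x)$ is quasiregular in $D^+$ and solves \eqref{hodo} almost everywhere. Hence it is smooth, and $t$ solves \eqref{teq}. By compactness it extends continuously to $\rho=0$, where
\begin{equation}\label{onedge}
\ell'(\gamma'(t))=k,\qquad x=\gamma(t).
\end{equation}
By Lemma \ref{boundary} and \eqref{hodo}, it is smooth up to $\rho=0$.

Suppose that $t_k(0,0)=0$. Lemma \ref{boundary} gives two disjoint arcs in $D^+$ which end at $0$ and on which $t=0$. Their images are disjoint connected subsets of the half-line $\{t=0,\ x>0\}$, and both accumulate at the origin. This is impossible. Since $t(\cdot,0)$ is increasing, we obtain $t_k(0,0)>0$. Then \eqref{onedge} shows that $\gamma$ is smooth and that $g_+=1/t_k(0,0)>0$.

The second formula in \eqref{edgeexp} follows from $t=k/g_++O(k^2+\rho^2)$ and $v=k+O(k^2+\rho^2)$. For the first one, \eqref{hodo} gives
\[
\partial_\rho\big(x-\gamma(t)\big)=(V-\gamma'(t))\,t_\rho+Bt_k .
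\]
Both factors of the first term vanish on $\rho=0$, by \eqref{Hexp}, \eqref{onedge} and Lemma \ref{boundary}. Also $B/\rho\to6a_0=1$ at the origin. So the right-hand side is $\rho\,(1/g_++o(1))$, and we integrate in $\rho$.
\end{proof}

\section{The neck}\label{sec.neck}

The blow-up of $\sigma$ and its Legendre transform are
\[
\sigma_0(\rho,j)=\frac{j^2}{2\rho}+\frac{\rho^3}6,\qquad \sigma_0^*(p_1,p_2)=\frac13\max(2p_1+p_2^2,0)^{3/2},
\]
where $\sigma_0$ is extended to $\rho\le0$ as in \eqref{convex}. The function $\sigma_0$ is strictly convex on its domain, and $\nabla\sigma_0(\rho,\rho v)=(\frac12(\rho^2-v^2),v)$. Writing $\nabla W=(W_t,W_x)$, we define the duality gap
\[
G(h,W)=\sigma_0(\np h)+\sigma_0^*(\nabla W)-\np h\cdot\nabla W\ \ge0 .
\]
We recall that $\int\np\varphi\cdot\nabla W=0$ if $\varphi\in W^{1,1}$ has compact support and $W$ is locally Lipschitz. The natural scaling is
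\[
u_{[\theta]}(t,x)=\theta^{3/2}u(t/\sqrt\theta,\,x/\theta),\qquad\theta>0.
\]
When applied to both $h$ and $W$, it multiplies $\int G(h,W)$ by $\theta^3$.

Two parabolic edges which overlap by one unit are described by
\[
s_\pm=2g_\pm(\tfrac12\pm x)-g_\pm^2t^2,\qquad Q^\pm=\pm\frac{\max(s_\pm,0)^{3/2}}{3g_\pm},\qquad U^\pm=g_\pm t(\tfrac12\pm x)-\tfrac13g_\pm^2t^3 .
\]
One checks that $2U_t^\pm+(U_x^\pm)^2=s_\pm$ and $G(Q^\pm,U^\pm)=0$. If $\np h=(\rho,\rho v)$, then on $\{s_+>0\}$, with $y=\sqrt{s_+}$,
\begin{equation}\label{Gformula}
G(h,U^+)=\tfrac12\rho\,(v-g_+t)^2+\tfrac16(\rho-y)^2(\rho+2y).
\end{equation}

\subsection{Construction of the neck}

For $\sigma_0$, system \eqref{euler} is the complex Burgers equation $\lambda_t+\lambda\lambda_x=0$ for $\lambda=v+i\rho$, which is solved by complex characteristics \cite{Ab,KO}. Let
\[
g=\frac{g_+g_-}{g_++g_-},\qquad c=2\sqrt g,\qquad\delta=\frac{g_--g_+}{g_++g_-}\in(-1,1),\qquad\text{so that}\quad\frac{1\pm\delta}{c^2}=\frac1{2g_\pm}.
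\]
For $\zeta=\xi+i\eta$ with $0<\eta<\pi$, define real numbers $t$ and $x$ by
\begin{equation}\label{curve}
x=t\lambda-f,\qquad\lambda=v+i\rho=c\sinh\zeta,\qquad f=\sinh\zeta\,(\cosh\zeta+\delta\sinh\zeta).
\end{equation}
For $\delta=0$ this is the curve of \cite[Eq.~(48)]{PGA}. With $E(\xi)=\cosh2\xi+\delta\sinh2\xi>0$ and $m(\xi)=E(\xi)/\cosh\xi$, the imaginary and real parts of \eqref{curve} give
\begin{equation}\label{param}
t=\frac{m(\xi)\cos\eta}c,\qquad x=(\tanh\xi+\delta)(\sinh^2\xi+\sin^2\eta),\qquad\rho=c\cosh\xi\sin\eta .
\end{equation}
We use these formulas on the closed strip $0\le\eta\le\pi$. Note that
\[
m'(\xi)=\omega(\xi)\cosh\xi,\qquad\omega(\xi):=3\tanh\xi-\tanh^3\xi+2\delta .
\]
We have $\omega'>0$, and $\omega$ has a unique zero $\xi_*$. Set $t_c=m(\xi_*)/c$. Since $m\to\infty$ as $|\xi|\to\infty$, for $|t|>t_c$ the equation $m=c|t|$ has exactly two solutions $\xi_-(t)<\xi_*<\xi_+(t)$. Let $\Gamma_\pm(t)$ be the value of $x$ at time $t$ and $\xi=\xi_\pm(t)$. For $|t|\le t_c$, let $\Gamma_+(t)=\Gamma_-(t)$ be the value of $x$ at time $t$ and $\xi=\xi_*$. The functions $\Gamma_\pm$ are continuous and even.

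\begin{lem}\label{univalent}
For $t>t_c$ we have
\begin{equation}\label{Gamma}
\Gamma_\pm'=c\sinh\xi_\pm,\qquad\Gamma_\pm''=c^2/\omega(\xi_\pm),\qquad\Gamma_-<\Gamma_+ .
\end{equation}
The map $\zeta\mapsto(t,x)$ is a homeomorphism from the closed strip onto the complement of the two cusps $Z=\{|t|>t_c,\ \Gamma_-(t)<x<\Gamma_+(t)\}$. It is a diffeomorphism in the interior, and $x$ increases with $\xi$ at fixed $t$.
\end{lem}

\begin{proof}
Differentiating \eqref{curve} gives $dx-\lambda\,dt=J\,d\zeta$, where $J=ct\cosh\zeta-\cosh2\zeta-\delta\sinh2\zeta$. By \eqref{param},
\[
\re J=E\cos^2\eta-E\cos2\eta=E\sin^2\eta .
\]
Thus the map is a local diffeomorphism in the open strip, and $d\xi=\re(1/J)\,dx$ at fixed $t$, with $\re(1/J)>0$. On $\eta=0$ the number $J$ is real, hence zero, and $dx=\lambda\,dt$. This gives the first two formulas in \eqref{Gamma}. The third follows by integrating $\Gamma_+'-\Gamma_-'>0$ from $t_c$.

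Each level set of $t$ is a graph over $\{\xi:m(\xi)\ge c|t|\}$. We have shown that $x$ is strictly increasing along it. Finally, $x\to\pm\infty$ as $\xi\to\pm\infty$, uniformly in $\eta$, so the map is proper and has the stated range.
\end{proof}

On $\R^2\setminus Z$, define real functions $U$ and $N$ by
\[
U+iN=\lambda x-\tfrac12\lambda^2t+\tfrac c3(\cosh^3\zeta+\delta\sinh^3\zeta).
\]
The differential of the last term is $f\,d\lambda$, so $d(U+iN)=\lambda\,dx-\frac12\lambda^2dt$. In other words,
\[
\np N=(\rho,\rho v),\qquad\nabla U=\nabla\sigma_0(\rho,\rho v).
\]
Using $x-vt=-\re f$, we find
\begin{equation}\label{Nformula}
N=\frac{\rho^3\,\omega(\xi)}{3c^2}\ \text{ on }\R^2\setminus Z,\qquad\text{and we set}\quad N=0\ \text{ on }Z .
\end{equation}
Then $N\in C^1(\R^2)$ and $\{\pm N>0\}=\{\pm(x-\Gamma_\pm(t))>0\}$. The symmetry $\eta\mapsto\pi-\eta$ shows that $N$ is even and $U$ is odd in $t$. We write $N^+=\max(N,0)$, $N^-=\min(N,0)$, and $P=\frac13N_x^3$ for the pressure.

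\begin{lem}\label{extension}
The function $U$ has a locally Lipschitz extension to $\R^2$ such that $G(N,U)=0$ and $\sigma_0^*(\nabla U)=P$ almost everywhere.
\end{lem}

\begin{proof}
We need $2U_t+U_x^2\le0$ in $Z$, and by symmetry we may take $t>t_c$. Let
\[
W_\pm(t,x)=U(t,\Gamma_\pm(t))+\Gamma_\pm'(t)(x-\Gamma_\pm(t)).
\]
Since $\frac d{dt}U(t,\Gamma_\pm)=\frac12(\Gamma_\pm')^2$, we have in $Z$
\begin{equation}\label{subsol}
2\partial_tW_\pm+(\partial_xW_\pm)^2=2\Gamma_\pm''\,(x-\Gamma_\pm)\le0 .
\end{equation}
The right-hand side is bounded near the tip, because $\Gamma_\pm''=O((t-t_c)^{-1/2})$ and $\Gamma_+-\Gamma_-=O(t-t_c)$. It also follows from \eqref{subsol} that
\begin{equation}\label{order}
\frac d{dt}(W_+-W_-)(t,\Gamma_+(t))\ge\tfrac12(\Gamma_+'-\Gamma_-')^2>0 .
\end{equation}
As $W_+=W_-$ at the tip, we get $W_+>W_-$ on $\Gamma_+$. In the same way $W_->W_+$ on $\Gamma_-$. Hence $U=\max(W_+,W_-)$ is a suitable extension.
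\end{proof}

Next we compare the neck with the two parabolic edges at infinity. Let $r=|t|+|x|^{1/2}$ and $K_R=\{|t|<R,\ |x|<R^2\}$.

\begin{lem}\label{asympt}
Outside a bounded set, $N^\pm$ vanishes on $\{s_\pm\le0\}$. On $\{s_\pm\ge0\}$, as $r\to\infty$,
\[
|3g_\pm N^\pm|^{2/3}=s_\pm+O(r^{-2}),\qquad U_x-U_x^\pm=O(r^{-3}),\qquad U_t-U_t^\pm=O(r^{-2}).
\]
Moreover, $\int_{\R^2}G(N^\pm,U^\pm)<\infty$.
\end{lem}

\begin{proof}
Since $f=\lambda^2/(2g_+)+\frac12-\frac12e^{-2\zeta}$, equation \eqref{curve} can be written as
\[
(\lambda-g_+t)^2+s_+=g_+e^{-2\zeta}.
\]
Its imaginary and real parts give
\begin{equation}\label{exact}
v-g_+t=-\frac{g_+e^{-2\xi}\cos\eta}{c\cosh\xi},\qquad s_+-\rho^2=g_+e^{-2\xi}\cos2\eta-(v-g_+t)^2 .
\end{equation}
On $\{x\ge\Gamma_+(t)\}$ and for large $r$, the quantities $r$ and $e^\xi$ are comparable. Also $\rho=O(r)$ and $\omega/c^2=1/g_++O(r^{-4})$. The three estimates follow on this set from \eqref{Nformula} and \eqref{exact}.

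By \eqref{exact}, $0<s_+\le Ct^{-2}$ on $\Gamma_+$ for large $|t|$. This proves the first assertion. It also shows that the rest of $\{s_+\ge0\}$ is, far from the origin, a layer of width $O(t^{-2})$ along $\Gamma_+$. For $t>0$ we have $U=W_+$ in this layer, by \eqref{order} and because $\partial_x(W_+-W_-)=O(t)$. Since $\Gamma_+''$ is bounded for large $t$, the estimates extend to the layer by \eqref{subsol}.

Finally, \eqref{Gformula} and \eqref{exact} give $G(N^+,U^+)\le Cr^{-4}/y$ on $\{s_+>0\}$ for large $r$. This is integrable, because $dx=y\,dy/g_+$ and $r$ is comparable to $|t|+y$.
\end{proof}

\subsection{A duality identity and the energy of the neck}

We call a pair $(h^+,h^-)$ of $W^{1,1}_{\rm loc}(\R^2)$ functions \emph{admissible} if $h^\pm$ vanishes on $\{s_\pm\le0\}$ outside a bounded set, and
\begin{equation}\label{adm}
\cE(h^+,h^-):=\sum_\pm\int_{\R^2}G(h^\pm,U^\pm)<\infty,\qquad\int_{K_R}|h^\pm-Q^\pm|=O(R^3)\ \text{ as }R\to\infty .
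\end{equation}
By Lemma \ref{asympt}, the pair $(N^+,N^-)$ is admissible. We denote its energy by $\cE_*$.

If $h^\pm$ vanishes on all of $\{s_\pm\le0\}$, the second condition in \eqref{adm} follows from the first. Indeed, let $e(t)=\int_\R G(h^+,U^+)\,dx$. By \eqref{Gformula}, $G(h^+,U^+)\ge\frac13y(h^+_x-Q^+_x)^2$. The Cauchy--Schwarz inequality in $x$ then gives $|h^+-Q^+|^2\le3e(t)y/g_+$, and the claim follows because $e\in L^1(\R)$ and $y\le CR$ in $K_R$.

\begin{prop}\label{identity}
For every admissible pair,
\[
\cE(h^+,h^-)=\cE_*+\int_{\R^2}\Theta,\qquad\Theta:=G(h^+,U)+G(h^-,U)-P .
\]
Almost everywhere we have $\Theta\ge-P$. Where at least one of $\nabla h^\pm$ vanishes, $\Theta=G(h^++h^-,U)\ge0$. Where both vanish, $\Theta=P$.
\end{prop}

\begin{proof}
The pointwise statements follow from $G\ge0$ and $G(0,U)=P$. By the definition of $G$,
\[
G(h^\pm,U^\pm)-G(N^\pm,U^\pm)=G(h^\pm,U)-G(N^\pm,U)+\np(h^\pm-N^\pm)\cdot\nabla(U-U^\pm).
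\]
We add these two identities, noting that $G(N^+,U)+G(N^-,U)=P$ by Lemma \ref{extension}. We then integrate against $\chi_R(t,x)=\chi(t/R,x/R^2)$, where $\chi\in C_c^\infty(K_2)$, $0\le\chi\le1$ and $\chi=1$ on $K_1$. The last terms give
\[
-\sum_\pm\int(h^\pm-N^\pm)\,\np\chi_R\cdot\nabla(U-U^\pm).
\]
For large $R$, the integrand is supported in $\{s_\pm\ge0\}\cap K_{2R}\setminus K_R$. There $|\np\chi_R\cdot\nabla(U-U^\pm)|\le CR^{-4}$, by Lemma \ref{asympt}. So this expression is $O(1/R)$ by \eqref{adm}. Since $\{s_+>0\}\cap\{s_->0\}$ is bounded, $\Theta\ge0$ outside a bounded set, and we may let $R\to\infty$.
\end{proof}

The same identity, applied to dilations of the neck, determines its energy.

\begin{prop}\label{value}
We have $\cE_*=\pi g/6$.
\end{prop}

\begin{proof}
We first compute the total pressure on the line $\xi=\xi_*$. With $\tau=\tanh\xi_*$ we have $2\delta=\tau^3-3\tau$. Hence
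\[
E(\xi_*)=(1+\tau^2+2\delta\tau)\cosh^2\xi_*=(1-\tau^2)^2\cosh^2\xi_*=\cosh^{-2}\xi_*,
\]
and \eqref{param} gives
\[
\Pi:=\int_{-t_c}^{t_c}P(t,\Gamma_+(t))\,dt=\frac{c^2}3E(\xi_*)\cosh^2\xi_*\int_0^\pi\sin^4\eta\,d\eta=\frac{\pi g}2 .
\]

For $\theta$ near $1$, let $h^\pm(t,x)=N^\pm_{[\theta]}(t,x\mp\frac{\theta-1}2)$. The same transformation leaves $Q^\pm$ and $U^\pm$ unchanged. Therefore $(h^+,h^-)$ is admissible and has energy $\theta^3\cE_*$. The supports of $h^\pm$ are bounded by the curves $\Gamma_\pm^\theta(t)=\theta\,\Gamma_\pm(t/\sqrt\theta)\pm\frac{\theta-1}2$. By Proposition \ref{identity},
\[
(\theta^3-1)\,\cE_*\ge\int_\R\int_{\Gamma_-^\theta(t)}^{\Gamma_+^\theta(t)}P\,dx\,dt,
\]
where the inner integral is oriented.

For $|t|\le\sqrt\theta\,t_c$ we have $\Gamma_+^\theta-\Gamma_-^\theta=\theta-1$. As $P$ is continuous, these times contribute $(\theta-1)\Pi+o(|\theta-1|)$. At the other times the inner integral is nonnegative, unless $0<\theta(\Gamma_+-\Gamma_-)(t/\sqrt\theta)<1-\theta$. Such times form a bounded set of measure $o(1)$, and there the inner integral is at least $-C|\theta-1|$. Thus
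\[
(\theta^3-1)\,\cE_*\ge(\theta-1)\Pi+o(|\theta-1|).
\]
Letting $\theta\to1$ from both sides, we obtain $3\cE_*=\Pi$.
\end{proof}

\section{Convergence to the neck}\label{sec.conv}

In this section we prove Theorem \ref{main}. The regularity of $\gamma_\pm$ is given by Proposition \ref{edge}. Under \eqref{normal}, formula \eqref{cubic} says that $\ep^{-3}F(\ep)\to\cE_*$.

\subsection{Splitting and rescaling}

For $\ep\le0$, the supports of $q_\ep^\pm$ meet at most at the origin, by monotonicity in $x$. As $\ep\to0^+$, their intersection shrinks to the origin, by compactness. Proposition \ref{edge} then gives, for small $\ep>0$,
\begin{equation}\label{overlap}
\supp q_\ep^+\cap\supp q_\ep^-\subset\{|t|\le C\sqrt\ep,\ |x|\le C\ep\}.
\end{equation}
In both cases, let $h$ be a competitor in \eqref{defF} of finite action, and set $h^+=\max(h,0)$ and $h^-=\min(h,0)$. Then $\varphi^\pm=h^\pm-q_\ep^\pm$ are variations and, since $\sigma(0)=0$,
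\begin{equation}\label{split}
\cF_\ep(h)=\cA_{q_\ep^+}(\varphi^+)+\cA_{q_\ep^-}(\varphi^-)\ge0 .
\end{equation}
For $\ep\le0$, the choice $h=q_\ep^++q_\ep^-$ shows that $F(\ep)=0$.

We have $\cA_q(\varphi)=\cA_q(\max(\varphi,0))+\cA_q(\min(\varphi,0))$. So replacing $h$ by $\max(q_\ep^-,\min(h,q_\ep^+))$ lowers $\cF_\ep$ strictly, unless it leaves $h$ unchanged. We may therefore restrict the infimum to competitors with
\begin{equation}\label{sandwich}
q_\ep^-\le h\le q_\ep^+,
\end{equation}
and every minimizer satisfies \eqref{sandwich}.

For $\ep>0$, write $\hat h=h_{[1/\ep]}$ and $\sigma_\ep(\rho,j)=\ep^{-3/2}\sigma(\sqrt\ep\,\rho,\ep j)$. The action of $h$ for $\sigma$ is $\ep^3$ times the action of $\hat h$ for $\sigma_\ep$. By \eqref{PT} and \eqref{normal}, for every $M$,
\begin{equation}\label{sigmaconv}
\sigma_\ep\to\sigma_0\ \text{ and }\ \nabla\sigma_\ep\to\nabla\sigma_0\quad\text{uniformly on }\{0<\rho\le M,\ |j|\le M\rho\}.
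\end{equation}
By Proposition \ref{edge}, $\hat q_\ep^\pm\to Q^\pm$ in $C^1_{\rm loc}$, and the arctic curve of $\hat q_\ep^\pm$ converges locally uniformly to the parabola $\{s_\pm=0\}$. Its density and velocity satisfy $\rho^2=s_\pm+o(1)$ and $v=\pm g_\pm t+o(1)$, uniformly on $K_R\cap\{\hat q_\ep^\pm\ne0\}$ for each $R$. Consequently, uniformly on that set,
\begin{equation}\label{qconv}
|3g_\pm\hat q_\ep^\pm|^{2/3}=s_\pm+o(1),\qquad\nabla\sigma_\ep(\np\hat q_\ep^\pm)=\nabla U^\pm+o(1).
\end{equation}

\subsection{The free energy}

\begin{lem}\label{upper}
We have $\limsup_{\ep\to0^+}\ep^{-3}F(\ep)\le\cE_*$.
\end{lem}

\begin{proof}
We insert a slightly larger neck. Fix $\theta>1$. By Lemma \ref{asympt},
\[
|3g_\pm N^\pm_{[\theta]}|^{2/3}=s_\pm+g_\pm(\theta-1)+O(r^{-2})\qquad\text{on }\{s_\pm\ge-g_\pm(\theta-1)\}.
\]
Fix $R$ large. By \eqref{qconv}, for small $\ep$ we have $\pm(N_{[\theta]}-\hat q_\ep^\pm)>0$ on $\supp\hat q_\ep^\pm\cap K_{2R}\setminus K_R$. By \eqref{overlap}, the supports of $\hat q_\ep^\pm$ are disjoint outside $K_R$. Hence the function
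\[
u=\max\big(\hat q_\ep^-,\min(N_{[\theta]},\hat q_\ep^+)\big)
\]
equals $\hat q_\ep^++\hat q_\ep^-$ in $K_{2R}\setminus K_R$. Extended by this sum outside $K_{2R}$, it is a rescaled competitor.

In $K_{2R}$ all the densities and velocities involved are bounded uniformly in $\ep$. By \eqref{split} and \eqref{sigmaconv},
\begin{align*}
\ep^{-3}F(\ep)&\le\sum_\pm\int_{K_{2R}}\big[\sigma_0(\np u^\pm)-\sigma_0(\np\hat q_\ep^\pm)\big]+o(1)\\
&=\sum_\pm\int_{K_{2R}}\big[G(u^\pm,U^\pm_{[\theta]})-G(\hat q_\ep^\pm,U^\pm_{[\theta]})\big]+o(1).
\end{align*}
The equality holds because $u^\pm-\hat q_\ep^\pm$ has compact support in $K_{2R}$. Almost everywhere, $\nabla u^\pm$ equals either $\nabla\hat q_\ep^\pm$ or $\nabla N^\pm_{[\theta]}$. So the last integrand is at most $G(N^\pm_{[\theta]},U^\pm_{[\theta]})$, and the upper limit is at most $\theta^3\cE_*$. We conclude by letting $\theta\to1$.
\end{proof}

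\begin{lem}\label{lower}
Along a sequence $\ep\to0^+$, let $h_\ep$ be competitors satisfying \eqref{sandwich} such that $\ep^{-3}\cF_\ep(h_\ep)\to E_0<\infty$. Then $E_0\ge\cE_*$. If $E_0=\cE_*$, then $\hat h_\ep\to N$ in $W^{1,1}_{\rm loc}$ and in $L^\infty_{\rm loc}$.
\end{lem}

\begin{proof}
We first localize the energy. Let $q$ be a limit shape, and let $\varphi$ be a variation with $\cA_q(\varphi)<\infty$. For $0<s<1$ we have $\cA_q(\varphi)\ge\cA_q(\varphi)-s^{-1}\cA_q(s\varphi)$. By convexity, the integrand of the right-hand side is nonnegative. We may thus restrict it to any set where $\sigma$ is differentiable at $\np q$, and let $s\to0$ by Fatou's lemma. We apply this, after rescaling, to the two terms of \eqref{split} on the sets $K_R\cap\{\hat q_\ep^\pm\ne0\}$. In the rest of $K_R$, both $\nabla\hat q_\ep^\pm$ and $\nabla\hat h_\ep^\pm$ vanish almost everywhere, by \eqref{sandwich}. Using \eqref{qconv}, we get
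\begin{equation}\label{local}
\ep^{-3}\cF_\ep(h_\ep)\ge\sum_\pm\int_{K_R}\Big[\sigma_\ep(\np\hat h_\ep^\pm)-\sigma_\ep(\np\hat q_\ep^\pm)-\big(\nabla U^\pm+o(1)\big)\cdot\np(\hat h_\ep^\pm-\hat q_\ep^\pm)\Big],
\end{equation}
where $o(1)$ is uniform in $K_R$.

The function $\sigma_0$ is the supremum of countably many of its tangent planes at points with $\rho>0$. If $\psi$ is the maximum of finitely many such planes, then convexity and \eqref{sigmaconv} give
\begin{equation}\label{minorant}
\sigma_\ep(p)\ge\psi(p)-o(1)(1+|p|),\qquad\text{uniformly in }p\in\R^2 .
\end{equation}
For every $M>0$, there are tangent planes with slopes $(M,\pm M)$. Hence $\sigma_\ep(p)\ge(M-1)|p|-C_M$ for small $\ep$. Together with \eqref{local}, this shows that $\int_{K_R}\sigma_\ep(\np\hat h_\ep^\pm)$ is bounded, and then that $\nabla\hat h_\ep^\pm$ is equi-integrable in $K_R$.

By \eqref{sandwich}, $\hat h_\ep$ is locally bounded. Along a subsequence, $\hat h_\ep\to h$ in $L^1_{\rm loc}$ with $Q^-\le h\le Q^+$. Moreover, $\np\hat h_\ep^\pm$ converges weakly in $L^1_{\rm loc}$ to $\np h^\pm$ and generates a Young measure $\nu^\pm$. We pass to the limit in \eqref{local} using \eqref{minorant}, then let $\psi$ increase to $\sigma_0$, and finally let $R\to\infty$. Since $G(Q^\pm,U^\pm)=0$, the result is
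\[
E_0\ge\cE(h^+,h^-)+\mathcal J,\qquad\mathcal J:=\sum_\pm\int_{\R^2}\big[\langle\nu^\pm,\sigma_0\rangle-\sigma_0(\np h^\pm)\big].
\]
The integrand of $\mathcal J$ is nonnegative by Jensen's inequality. As $h^\pm$ vanishes on $\{s_\pm\le0\}$, the pair $(h^+,h^-)$ is admissible. Proposition \ref{identity} now gives
\[
E_0\ge\cE_*+\int_{\R^2}G(h,U)+\mathcal J\ge\cE_* .
\]

Assume that $E_0=\cE_*$. Then $G(h,U)=0$, so $\np h=\nabla\sigma_0^*(\nabla U)=\np N$. Both $h$ and $N$ vanish near $(t,0)$ for large $t$, and thus $h=N$. Also $\mathcal J=0$, so $\nu^\pm$ are Dirac masses, by strict convexity. Therefore the gradients converge in measure, and by equi-integrability in $L^1_{\rm loc}$. The limit does not depend on the subsequence.

Convergence in $W^{1,1}_{\rm loc}$ implies that $\hat h_\ep(t,\cdot)\to N(t,\cdot)$ in $L^1_{\rm loc}(\R)$, locally uniformly in $t$. Since $\hat h_\ep(t,\cdot)$ is monotone and $N$ is continuous, the convergence holds in $L^\infty_{\rm loc}$.
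\end{proof}

\subsection{The frozen region}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{lower} to competitors with $\cF_\ep(h_\ep)\le F(\ep)+\ep^4$. Together with Lemma \ref{upper} and Proposition \ref{value}, this proves (i) and the convergence in (ii).

It remains to show that a minimizer $\hat h_\ep$ vanishes, for small $\ep$, in a fixed neighborhood of a given point $(t_1,x_1)\in Z$. By reflection, it suffices to take $t_1>t_c$ and to prove that $\hat h_\ep\le0$ there. We use a dilation of $\hat q_\ep^+$ as a barrier.

Let $l(t)$ be the tangent line of $\Gamma_+$ at $t_1$. By \eqref{Gamma}, $l\le\Gamma_+$ on $[t_c,\infty)$. Choose $d>0$ with $x_1<l(t_1)-3d$, and $t_2>t_1$ with $s_+(t_2,l(t_2))<0$. Set
\[
\Omega=\{t_c<t<t_2,\ x<l(t)-d\},\qquad b_\ep(t,x)=\Lambda\,\hat q_\ep^+\Big(\frac{t-t'}\Lambda,\frac{x-x'}\Lambda\Big).
\]
For small $\ep$, the function $b_\ep\ge0$ is a limit shape for $\sigma_\ep$ in a strip containing $\overline\Omega$. We choose $t'$ and $x'$ so that its arctic curve converges to the parabola
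\[
x=l(t)-3d+\frac{g_+}{2\Lambda}(t-t_1)^2 .
\]
We take $\Lambda$ so large that this parabola lies in $\{x\le l(t)-2d\}$ for $t_c\le t\le t_2$.

We claim that $\hat h_\ep\le b_\ep$ outside a compact subset of $\Omega$ when $\ep$ is small. On the side $x=l(t)-d$ we have $N\le0$, while the limit of $b_\ep$ is positive. On the side $t=t_c$ we have $N<0$. Near the side $t=t_2$, and for $x\le-1$, we have $\hat h_\ep\le\hat q_\ep^+=0$. The claim now follows from the convergence in $L^\infty_{\rm loc}$.

Thus $\varphi=\mathbf 1_\Omega\max(\hat h_\ep-b_\ep,0)$ is a variation. Replacing the pair $(\hat h_\ep,b_\ep)$ by $(\hat h_\ep-\varphi,b_\ep+\varphi)$ exchanges the two functions on $\{\varphi>0\}$, so the sum of the two actions is unchanged. The first action cannot decrease, and the second increases unless $\varphi=0$. Hence $\hat h_\ep\le b_\ep$ in $\Omega$. Finally, $b_\ep=0$ in a fixed neighborhood of $(t_1,x_1)$.
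\end{proof}

\section{Domain walls}\label{sec.walls}

We now assume (H1)--(H3), with $S=(-1,1)\times\R$ and $\sigma$ given by \eqref{legendre}. Then \eqref{convex} holds. The domain of $\sigma$ consists of $(0,1)\times\R$ and of the two points $(0,0)$ and $(1,0)$, where $\sigma=0$. By (H2), $\sigma$ is strictly convex on its domain. Choosing $|k|=\log(1+|j|)$ in \eqref{legendre} gives
\begin{equation}\label{LlogL}
\sigma(\rho,j)\ge|j|\log(1+|j|)-C(1+|j|).
\end{equation}
Reversing the computation that led to \eqref{Hexp}, we see that \eqref{PT} holds at $v_0=0$, with
\begin{equation}\label{constants}
\mu=1/H_{\rho kk}(0,0),\qquad6a_0=-H_{\rho\rho\rho}(0,0).
\end{equation}

\subsection{The limit shape of one wall}

We construct the solution in the hodograph strip $\Sigma=\{(k,\rho):k\in\R,\ 0\le\rho\le1\}$, keeping the notation $A$, $B$, $V$.

\begin{lem}\label{strip}
System \eqref{hodo} has a solution $(t,x)$ which is continuous in $\Sigma$, quasiregular in its interior, and smooth outside a compact subset of the interior. The function $t$ is odd in $k$, the function $x$ is even in $k$, and $|t|\le1$. For large $k$,
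\begin{equation}\label{decay}
|1-t|+|\nabla t|\le Ce^{-3k/2},\qquad|x|+|\nabla x|\le Ce^{-k/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $H_n\to H$ in $C^2$, where $H_n$ is smooth, even in $k$, and equal to $H$ outside a fixed compact subset of the interior. For large $n$ it satisfies (H2). The corresponding equation \eqref{weq} has the positive solution $A_n$ in the whole open strip. So its principal eigenvalue is positive in every rectangle. By \cite{BNV}, the maximum principle holds in every rectangle and the Dirichlet problem is uniquely solvable there.

Let $w_n$ be the solution in $\{|k|<n\}$ which vanishes for $\rho\in\{0,1\}$ and equals $\pm A_n$ for $k=\pm n$. Then $t_n=w_n/A_n$ is odd in $k$, and $|t_n|\le1$. By (H1) and (H3), $B_k/B\to1$ uniformly as $k\to\infty$. Thus, for $k\ge k_0$ with $k_0$ large,
\[
(Ae^{-3k/2})_{\rho\rho}+(Be^{-3k/2})_{kk}=\tfrac32e^{-3k/2}\big(\tfrac32B-2B_k\big)\le0 .
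\]
The maximum principle gives $1-t_n\le2e^{-3(k-k_0)/2}$ for $k_0\le k\le n$.

In divergence form, \eqref{teq} reads $(Bt_k+Vt_\rho)_k+(At_\rho-Vt_k)_\rho=0$. This equation is locally uniformly elliptic and involves only second derivatives of $H$. By the Caccioppoli and De Giorgi estimates \cite[Chap.~8]{GT}, a subsequence of $t_n$ converges to a continuous weak solution $t$. We define $x$ by \eqref{hodo}; it is even in $k$. The Jacobian of $(t,x)$ is $Bt_k^2+At_\rho^2$, so the map is quasiregular. It is smooth wherever $H$ is, up to both sides of $\Sigma$ by Lemma \ref{boundary}.

For large $k$, the function $\kappa$ is bounded below and has bounded derivatives. Boundary Schauder estimates on unit squares show that $A(1-t)$ is $O(e^{-k/2})$ in $C^2$. Dividing by $A$ gives the bound on $\nabla t$, and \eqref{hodo} gives the bound on $\nabla x$. We fix the additive constant so that $x\to0$ as $k\to\infty$.
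\end{proof}

The next lemma uses a level set argument of Rad\'o type, as in \cite{AN}.

\begin{lem}\label{rado}
The map $(t,x)$ is a homeomorphism from $\Sigma$ onto a set
\[
\mathcal L=\{|t|<1,\ \gamma_0(t)\le x\le\gamma_1(t)\}.
\]
It sends the side $\rho=i$ onto the graph of $\gamma_i$, for $i=0,1$, and $t_k>0$ on both sides. The functions $\gamma_0$ and $-\gamma_1$ are smooth, even and strictly convex, and they tend to $0$ as $t\to\pm1$.
\end{lem}

\begin{proof}
By Stoilow's theorem and Lemma \ref{boundary}, $t$ has no local extremum in $\Sigma$. Hence $|t|<1$. Moreover, for $|t_0|<1$, the sets $\{t>t_0\}$ and $\{t<t_0\}$ have no bounded component. Since $t\to\pm1$ as $k\to\pm\infty$, each of them is connected.

Suppose that $z_0$ is an interior branch point, or a boundary point with $t_k=0$. Then $t-t(z_0)$ has alternating signs in consecutive sectors at $z_0$. There are at least four sectors in the first case, and at least three in the second. Join the first and third sectors by a path on which the sign is constant, and close it up at $z_0$ to form a Jordan curve. This curve separates the second sector from the fourth one in the first case, and from the exterior of $\Sigma$ in the second. In both cases it encloses a sector of the opposite sign. That sector lies in a bounded component, which is a contradiction.

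Thus $(t,x)$ is a local homeomorphism in the interior, and $t_k>0$ on both sides. Each level set of $t$ is a compact one-dimensional manifold with exactly one boundary point on each side. It contains no closed curve, so it is a single arc. On this arc $x$ is locally injective, hence strictly monotone. Near $\rho=0$, the derivative of $x$ along the inward tangent vector $(-t_\rho,t_k)$ is the Jacobian, which is positive for $\rho>0$. So $x$ increases from the side $\rho=0$ to the side $\rho=1$. The map is proper into $\{|t|<1\}$, and the first assertion follows.

On the side $\rho=i$, system \eqref{hodo} gives $\gamma_i'=V(i,k)$. By (H2), $V_k=A_\rho$ is positive for $\rho=0$ and negative for $\rho=1$. This gives the strict convexity. The limits at $\pm1$ follow from \eqref{decay}.
\end{proof}

We prove minimality by extending the dual potential to the frozen regions, as is done in \cite{ADPZ,JA}.

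\begin{prop}\label{onewall}
There is a limit shape $q\in C^1(S)$ such that $q(\pm1,x)=\max(x,0)$ and
\[
q=0\ \text{ for }x\le\gamma_0(t),\qquad\np q=(\rho,H_k(\rho,k))\ \text{ in }\mathcal L,\qquad q=x\ \text{ for }x\ge\gamma_1(t).
\]
\end{prop}

\begin{proof}
System \eqref{hodo} says that the forms $\rho\,dx-H_k\,dt$ and $k\,dx-H_\rho\,dt$ are closed in $\Sigma$. Let $q$ and $W$ be primitives of these forms, regarded as functions on $\mathcal L$. By the chain rule they are $C^1$, with $\np q=(\rho,H_k)$ and $\nabla W=(-H_\rho,k)=\nabla\sigma(\np q)$.

Since $H_k=0$ on both sides, we can normalize $q$ so that it extends as a $C^1$ function by $0$ on the left of $\mathcal L$, and by $x+C$ on the right. As $0\le q_x\le1$ and $\gamma_i\to0$, we have $C=0$, and $q\to\max(x,0)$ uniformly as $t\to\pm1$. By \eqref{decay}, the Jacobian of $(t,x)$ is $O(e^{-2|k|})$ for large $|k|$, while $|\nabla q|+|\sigma(\np q)|\le C(1+|k|)e^{|k|}$. Hence $\nabla q$ and $\sigma(\np q)$ are integrable in $\mathcal L$.

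Let $k_i(t)$ be the value of $k$ on the graph of $\gamma_i$, so that $k_i'>0$. Beyond this graph, set
\[
W=W(t,\gamma_i)+k_i\,(x-\gamma_i),\qquad\text{so that}\qquad W_t=-H_\rho(i,k_i)+k_i'\,(x-\gamma_i).
\]
There we have $(x-\gamma_i)(\rho-i)\le0$ for all $\rho\in[0,1]$. By the concavity of $H$ in $\rho$,
\[
\sigma(\rho,j)\ge k_ij-H_\rho(i,k_i)(\rho-i)\ge W_x\,j+W_t\,(\rho-i).
\]
Thus $\nabla W\in\partial\sigma(\np q)$ in all of $S$. Let $\varphi$ be a variation with $\cA_q(\varphi)<\infty$. For small $d>0$,
\begin{equation}\label{calib}
\int_{|t|<1-d}\big[\sigma(\np(q+\varphi))-\sigma(\np q)\big]\ge\int_{|t|<1-d}\np\varphi\cdot\nabla W=-\Big[\int_\R\varphi\,W_x\,dx\Big]_{t=-1+d}^{t=1-d}.
\end{equation}
By \eqref{decay}, $|W_x|\le C|\log d|$ for $|t|=1-d$. By \eqref{LlogL}, $|\varphi_t|\log(1+|\varphi_t|)$ is integrable. Splitting according to whether $|\varphi_t|\le d^{-1/2}$, we get
\[
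\|\varphi(\pm(1-d),\cdot)\|_{L^1}\le\int_{|t|>1-d}|\varphi_t|\le C\sqrt d+\frac2{|\log d|}\int_{|t|>1-d}|\varphi_t|\log(1+|\varphi_t|)=o\Big(\frac1{|\log d|}\Big).
\]
Letting $d\to0$ in \eqref{calib} gives $\cA_q(\varphi)\ge0$. If $\varphi\ne0$, strict convexity gives $\cA_q(\varphi)>2\cA_q(\varphi/2)\ge0$.
\end{proof}

\subsection{Two walls}

\begin{proof}[Proof of Theorem \ref{walls}]
Let $L_c=-\gamma_0(0)>0$ and $g_0=\gamma_0''(0)$, and set
\[
q^+(t,x)=q(t,x-L_c),\qquad q^-(t,x)=-q^+(t,-x).
\]
Both are limit shapes, because $\sigma$ is even in $j$. Their supports are $\{\pm x\ge\gamma_0(t)-\gamma_0(0)\}$, and these meet only at the origin by Lemma \ref{rado}. The velocity $H_k/\rho$ of $q$ extends continuously to $\rho=0$, with the value $V(0,k)=\gamma_0'$. Hence $q^\pm$ are in contact at the origin, with $v_0=0$ and $g_\pm=g_0$.

For $L>0$ and $\ep=2(L_c-L)$, the competitors for $I(L)$ and for $F(\ep)$ are the same, and
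\[
I(L)=2\int_S\sigma(\np q)+F(\ep).
\]
The assertions about $I$ follow from Theorem \ref{main} and \eqref{constants}.

For $L$ near $L_c$, take a minimizing sequence satisfying \eqref{sandwich}. Each of its elements satisfies $h_x\le1$ and equals $x-L$ for large $x$, so $h\ge x-L$. By \eqref{sandwich}, $h=x-L$ for $x\ge L+\gamma_1(0)$. The symmetric statement holds on the left. The sequence therefore varies only in a fixed bounded set, and \eqref{LlogL} gives a minimizer by the direct method. It is unique by strict convexity, and Theorem \ref{main}(ii) applies to it.
\end{proof}

\begin{rem}\label{xxz}
For the XXZ chain with anisotropy $\Delta=\cos\alpha$, $0<\alpha<\pi$, Jordan and Abanov \cite{JA} obtain $H$ from the Bethe ansatz, assuming that the dominant state is a single Bethe sea. They find that it is regular at $\rho=0$, where $H_\rho=\cosh k+\Delta$ and $-H_{\rho\rho}/H_{kk}\to\pi^2$. They also show that one wall has a unique minimizer, with a strictly convex arctic curve. Up to reflection, its tangent of slope $\sinh k$ meets the line $t=0$ at
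\[
\mathcal S(\sinh k)=\frac{\pi^2}{\alpha^2}\,\frac{\sin u\,\sin(\alpha-u)}{\sin^2(\pi u/\alpha)}-\cosh k,\qquad e^k=\frac{\sin(\alpha-u)}{\sin u}.
\]
Granting these results, Theorem \ref{main} applies directly, with $\mu=1$, $6a_0=\pi^2$, $L_c=\mathcal S(0)$ and $g_0=1/\mathcal S''(0)$. Expanding at $u=\alpha/2$, we obtain $I(L)-I(L_c)\sim\frac23g_0(L_c-L)^3$ as $L\to L_c^-$, where
\[
L_c=\frac{\pi^2}{\alpha^2}\sin^2\frac\alpha2-1,\qquad\frac1{g_0}=\frac{\pi^2}{2\alpha^2}\,L_c\tan^2\frac\alpha2-1 .
\]
For $\Delta=\frac12$, for example, the singular part of the free energy is $\frac{16}{21}(\frac54-L)^3$ to leading order.
\end{rem}

\end{document}
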